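\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage{times}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{remark}
\newtheorem{definition}{Definition}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Gal}{\operatorname{Gal}}
\newcommand{\disc}{\operatorname{disc}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}

\begin{document}
\title{Sharp index bounds in quadratic dynamics over $k(t)$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\phi(x)=(x-\gamma)^2+c$ be a stable quadratic polynomial with $\gamma,c\in k[t]$, where $k$ has characteristic zero. When $\gamma$ and $c$ have different degrees, Hindes bounded the index of the arboreal Galois representation of $\phi$ by $2^{65519}$ and asked for the best possible bound. We prove that it is $2$, for every $k$. For post-critically infinite isotrivial polynomials with non-constant coefficients, we prove that the best possible bound is $4$. In the remaining cases we bound the last non-maximal level, with the optimal leading term.
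\end{abstract}

A quadratic polynomial with coefficients in $k[t]$ is a one-parameter family of dynamical systems. The Galois groups of its iterates over $k(t)$ contain those of every separable specialization, so their index in the automorphism group of the preimage tree measures the constraints shared by the whole family. Hindes \cite{Hindes} discovered that for a large class of families this index is bounded by an absolute constant. In this paper we find the true value of that constant.

We use the notation of \cite{Hindes}. Throughout, $k$ is a field of characteristic zero, $R:=k[t]$, and $K=K_0:=k(t)$. The height $h(a)$ of $a\in R$ is its degree, with $h(0)=0$. For $\phi(x)=(x-\gamma)^2+c\in R[x]$, put $h(\phi):=\max\{h(\gamma),h(c)\}$.

When the iterates $\phi^n$ are separable, their roots form an infinite binary tree $T_\infty(\phi)$ rooted at $0$, whose $n$-th level consists of the roots of $\phi^n$. Let $K_n$ be the splitting field of $\phi^n$ over $K$. Then
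\[G_\infty(\phi):=\varprojlim\Gal(K_n/K)\]
is a closed subgroup of $\Aut(T_\infty(\phi))$. We call $K_n/K_{n-1}$, or the level $n$, \emph{maximal} if $|K_n:K_{n-1}|=2^{2^{n-1}}$. Our results are organized by the following notions.

\begin{definition}
The polynomial $\phi$ is \emph{stable} if every $\phi^n$ is irreducible over $K$. It is \emph{post-critically infinite} if the elements $\phi^n(\gamma)$ are pairwise distinct.
\end{definition}

\begin{definition}
If $h(\phi)>0$, set $\rho:=h(\phi)/h(\gamma-c)\in[1,\infty]$. Thus $\rho=1$ whenever $h(\gamma)\neq h(c)$, and $\rho=\infty$ exactly when $\gamma-c$ is constant, that is, when $\phi$ is \emph{isotrivial}.
\end{definition}

Suppose that $\phi$ is stable and post-critically infinite, with $h(\phi)>0$. Then \cite[Theorem 1]{Hindes} shows that $G_\infty(\phi)$ has finite index, and gives three estimates. If $h(\gamma)\neq h(c)$, the index is at most $2^{65519}$ and every level $n\geq17$ is maximal. If $h(\gamma)=h(c)$ and $\rho<\infty$, every level $n>2\log_2(78\rho)+9$ is maximal. If $\rho=\infty$, at most $h(\gamma)-1$ levels fail to be maximal. The same paper poses the problem of finding, for each $k$, the least index bound in the first case. The theorem below solves this problem and improves the other two estimates.

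\begin{theorem}[\emph{Sharp Index Theorem}]\label{main}
Let $\phi(x)=(x-\gamma)^2+c\in R[x]$ satisfy $h(\phi)>0$.
\begin{enumerate}
\item Suppose that $\rho=1$, as is the case when $h(\gamma)\neq h(c)$. If $\phi^2$ is irreducible, then $\phi$ is stable and
\[\big|\Aut(T_\infty(\phi)):G_\infty(\phi)\big|\leq2.\]
Moreover, $K_n/K_{n-1}$ is maximal for every $n\geq5$.
\item Suppose that $1<\rho<\infty$ and that $\phi$ is stable. Then $K_n/K_{n-1}$ is maximal for every
\[n\geq\log_2\rho+\log_2\log_2(2\rho)+7.\]
\item Suppose that $\rho=\infty$ and that $\phi$ is stable and post-critically infinite. Then
\[\big|\Aut(T_\infty(\phi)):G_\infty(\phi)\big|\leq4,\]
and at most one level fails to be maximal.
\end{enumerate}
\end{theorem}

The constants $2$ and $4$ are attained over every $k$, and the leading term $\log_2\rho$ in part 2 cannot be lowered; see Proposition \ref{examples}.

Let us mention the closest other work. An argument of Pink, based on \cite[Theorem 4.8.1]{Pink} and recorded in \cite{Hindes}, bounds the index in part 3 by the largest power of $2$ dividing $h(\gamma)$. Bridy, Doyle, Ghioca, Hsia and Tucker \cite{BDGHT} characterized finite index, with no stability assumption, for non-isotrivial unicritical polynomials of prime power degree over function fields of curves over $\overline{\Q}$; their theorem gives no numerical bound. Looper \cite{Looper} proved conditional uniformity results over number fields. Ferraguti, Pagano and Casazza \cite{FPC} characterized index two through conditions on the entire critical orbit. Most of our work in part 1 goes into verifying conditions of that kind for all $\phi$ at once.

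\begin{proof}
Put $b:=c-\gamma$, $\beta:=-\gamma$, $d:=h(b)$ and $f(x):=x^2+b$. The translation $x\mapsto x-\gamma$ identifies $T_\infty(\phi)$ with the tree of iterated preimages of $\beta$ under $f$. Set
\[a_n:=f^n(0)\qquad\text{and}\qquad c_n:=\phi^n(\gamma)=a_n-\beta=a_{n-1}^2+c .\]
Thus $c_1=c=b-\beta$, and $\deg a_n=2^{n-1}d$ if $d\geq1$. We use two standard facts. The first is the formula
\begin{equation}\label{disc}
\disc(\phi^n)=(-4)^{2^{n-1}}\,c_n\,\disc(\phi^{n-1})^2;
\end{equation}
compare \cite[Lemma 2.6]{Jones}. The second is Stoll's criterion: for $\phi$ stable and $n\geq2$, level $n$ is maximal if and only if $c_n$ is not a square in $K_{n-1}$; see \cite[Lemma 1.6]{Stoll} and \cite[Lemma 1]{Hindes}.

Write $\Omega$ for the automorphism group of the binary tree. Then $\Omega=(\Omega\times\Omega)\rtimes\langle\pi\rangle$, where the involution $\pi$ exchanges the two halves of the tree. Let $\chi_n:\Omega\to\F_2$ be the parity of the permutation induced on level $n$, so that
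\[\chi_1\big((u,v)\pi^\epsilon\big)=\epsilon,\qquad \chi_{n+1}\big((u,v)\pi^\epsilon\big)=\chi_n(u)+\chi_n(v).\]
The $\chi_n$ identify the abelianization of $\Omega$ with $\prod_{n\geq1}\F_2$; see \cite{Stoll} or \cite[\S3]{FPC}. Hence the Frattini subgroup $\Phi(\Omega)$ is the closed commutator subgroup, and
\begin{equation}\label{frattini}
\Phi(\Omega)=\bigcap_n\ker\chi_n=\big\{(u,v):u^{-1}v\in\Phi(\Omega)\big\}.
\end{equation}
For a finite non-empty set $S$ of positive integers, put $\chi_S:=\sum_{n\in S}\chi_n$ and $c_S:=\prod_{n\in S}c_n$. By (\ref{disc}), the character $\chi_S$ vanishes on $G_\infty(\phi)$ if and only if $\pm c_S$ is a square in $K$, where the sign is negative exactly when $1\in S$.

Our first lemma is a form of \cite[Theorem A]{FPC}. We include a short proof of the cases we need.

\begin{lemma}\label{group}
Let $G$ be a closed subgroup of $\Omega$ satisfying one of the following conditions.
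\begin{enumerate}
\item[(a)] The character $\chi_1$ is non-zero on $G$, and $\chi_2,\chi_3,\dots$ are linearly independent on $G$.
\item[(b)] The group $G$ is transitive on level $2$, the character $\chi_2$ vanishes on $G$, and $\chi_3,\chi_4,\dots$ are linearly independent on the subgroup of $G$ fixing level $2$ pointwise.
\end{enumerate}
Then $G=\Omega$, or $G=\ker\chi_S$ for some $S\neq\{1\}$. In either case $G$ is transitive on every level.
\end{lemma}

\begin{proof}
If no $\chi_S$ vanishes on $G$, then $G\Phi(\Omega)=\Omega$, so $G=\Omega$. Otherwise $G\subseteq M:=\ker\chi_S$ for some $S$, and it suffices to show that $G\Phi(M)=M$. Recall that $\Phi(M)$ is the closed subgroup generated by the squares in $M$.

In case (a) we have $1\in S\neq\{1\}$. Hence $M=\{(u,v)\pi^\epsilon:\ell(uv)=\epsilon\}$ for a non-zero character $\ell:\Omega\to\F_2$. If $\ell(u)=1$ and $v$ is arbitrary, then $\Phi(M)$ contains
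\[\big((uv^{-1},v)\pi\big)^2=(u,vuv^{-1}).\]
The elements $u$ with $\ell(u)=1$ generate $\Omega$, so $\Phi(M)$ contains the diagonal. It follows that $\{w:(1,w)\in\Phi(M)\}$ is a closed normal subgroup of $\Omega$. It contains the commutators $u^{-1}vuv^{-1}$ with $\ell(u)=1$, so the quotient by it is abelian. By (\ref{frattini}), we get $\Phi(M)\supseteq\Phi(\Omega)$. Finally, $\chi_2,\chi_3,\dots$ identify $M/\Phi(\Omega)$ with $\prod_{n\geq2}\F_2$, and $G$ surjects onto this group.

In case (b), take $S=\{2\}$, so that $M=\{(u,v)\pi^\epsilon:\chi_1(uv)=0\}$. Then $\Phi(M)$ contains $((u,1)\pi)^2=(u,u)$ whenever $\chi_1(u)=0$, and it contains $(\pi^{\chi_1(v)},v)^2=(1,v^2)$ for every $v$. By (\ref{frattini}), it contains every element of $\Phi(\Omega)$ that fixes level $2$ pointwise. Now $M$ acts on level $2$ through a group of order $4$, onto which $G$ surjects by transitivity. The subgroup of $G$ fixing level $2$ surjects onto $\prod_{n\geq3}\F_2$. Hence $G\Phi(M)=M$.

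For the last assertion, the stabilizer of any vertex contains $1\times\Omega$ or $\Omega\times1$. If $S\neq\{1\}$, then $\chi_S$ is non-zero on both groups, so $\ker\chi_S$ has the same orbits as $\Omega$.
\end{proof}

We must therefore decide which products $c_S$ can be squares. In the next three lemmas we work over $\C$. Lemmas \ref{primitive} and \ref{squares} then hold over $\bar k$ as well, because the algebraic closure of the field generated over $\Q$ by the coefficients of $\gamma$ and $c$ embeds in $\C$.

Write $s(F)$ for the number of simple roots of a non-zero $F\in\C[t]$, and extend $\deg$ and $\ord_p$ to algebraic functions by Puiseux expansions. The following tool takes the place of the height bounds for integral points used in \cite{Hindes}. It is an explicit inequality of the type proved by Yamanoi \cite{Yamanoi}, whose theorem was applied to primitive divisors in \cite{GNT}. The proof is a Milnor--Wood argument. Its idea goes back to the topological proof of Szpiro's inequality by Amor\'os, Bogomolov, Katzarkov and Pantev \cite{ABKP}, and the quantity being estimated is Malyutin's twist number of a braid \cite{Malyutin}.

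\begin{lemma}\label{braid}
Let $Q\in\C[t][z]$ be monic and separable of degree $q\geq2$ in $z$. Let $\xi\in\C[t]$ be non-constant and let $\Delta\in\C[t]$ be non-zero. Suppose that for every root $z$ of $Q$ we have $\deg z<\deg\xi$, and that $\Delta/Q'(z)^2$ is integral over $\C[t]$. Then
\[s\big(\Delta\cdot Q(\xi)\big)>(q-2)\deg\xi-\deg\Delta.\]
\end{lemma}

\begin{proof}
Let $B$ be the braid group on $q+1$ strands, generated by the counterclockwise half twists $\sigma_1,\dots,\sigma_q$. Let $B_0:=\langle\sigma_2,\dots,\sigma_q\rangle$, and let $P$ be the set of braids represented by a word in which $\sigma_1$ occurs and $\sigma_1^{-1}$ does not. Dehornoy's theorem \cite{Dehornoy,DDRW} states that $B$ is the disjoint union of $P$, $B_0$ and $P^{-1}$. Clearly $PP\subseteq P$ and $B_0PB_0=P$. It follows that a braid lies in $P$ as soon as one of its positive powers does.

The full twist $D:=(\sigma_1\cdots\sigma_q)^{q+1}\in P$ is central, so each $D\sigma_i^{-1}$ is represented by a positive word. Hence for any $u\in B$ we have $D^Mu\in P$ for all large $M$.

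Call a braid \emph{split} if it is a product of pairwise commuting braids $u_iy_iu_i^{-1}$ with $y_i\in B_0$. Conjugates and inverses of split braids are split. We claim that
\begin{equation}\label{split}
D^jy\in P\quad\text{for every split braid $y$ and every $j\geq1$.}
\end{equation}
Indeed, $y^N=\prod_iu_iy_i^Nu_i^{-1}$. Absorbing a large power of $D$ into each $u_i^{\pm1}$, we find an $M$ such that $D^My^N\in P$ for all $N$. Then $(D^jy)^N\in P$ for $N$ large, which gives (\ref{split}).

Let $\Sigma\neq\varnothing$ be the set of roots of $\Delta\cdot Q(\xi)$, and let $z_1,\dots,z_q$ be the roots of $Q$. For $t\in\C\setminus\Sigma$, the points
\[w_0:=0,\qquad w_i:=\frac1{z_i-\xi}\quad(1\leq i\leq q)\]
are finite and distinct. Their motion defines a homomorphism from the fundamental group of $\C\setminus\Sigma$ to $B$. Let $g_p$, for $p\in\Sigma\cup\{\infty\}$, be the images of positively oriented loops around the punctures, chosen so that $g_\infty=\prod_{p\in\Sigma}g_p^{-1}$ in a suitable order.

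Fix $p\in\Sigma$ and put $\mu_p:=\max_i\ord_p(z_i-\xi)$. Write $t=p+\zeta^e$, with $e$ chosen so that all $z_i$ are holomorphic in $\zeta$ near $0$. The functions $\zeta^{e\mu_p}w_i$ are holomorphic at $\zeta=0$. One of them is identically zero, and another does not vanish at $0$. As $\zeta$ runs around a small circle, these $q+1$ points therefore remain in two or more disjoint discs, and so they trace a split braid $y$. Multiplying a loop of configurations by $\zeta$ multiplies its braid by $D$. Hence $g_p^e$ is conjugate to $D^{-e\mu_p}y$. Put $\kappa_p:=1-\lceil\mu_p\rceil$, so that $\kappa_p+\mu_p>0$. Applying (\ref{split}) to $e$-th powers, we see that every conjugate of $D^{\kappa_p}g_p^{-1}$ lies in $P$. Consequently every conjugate of $D^\kappa g_\infty$ lies in $P$, where $\kappa:=\sum_{p\in\Sigma}\kappa_p$.

At infinity, $\xi w_i$ tends to $-1$ for every $i\geq1$, while $\xi w_0=0$. The same reasoning shows that some power $g_\infty^e$ is conjugate to $D^{e\deg\xi}y$ with $y\in B_0$. Thus $D^{e(\kappa+\deg\xi)}y\in P$, and Dehornoy's theorem forces $\kappa+\deg\xi>0$. In other words,
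\begin{equation}\label{MW}
\sum_{p\in\Sigma}\big(\lceil\mu_p\rceil-1\big)<\deg\xi .
\end{equation}

For $p\in\Sigma$, put $u:=\ord_pQ(\xi)$ and $v:=\ord_p\Delta$. If $z_j$ attains the maximum $\mu_p$, then $\ord_p(z_j-z_i)\geq\ord_p(\xi-z_i)$ for all $i\neq j$. Summing over $i\neq j$ gives $u-\mu_p\leq\ord_pQ'(z_j)\leq v/2$. Let $\epsilon=1$ if $u+v=1$, and $\epsilon=0$ otherwise. We claim that
\[\lceil\mu_p\rceil-1\geq\tfrac12(u-v-\epsilon).\]
If $u=0$, the left side is $-1$ and $v+\epsilon\geq2$. If $u=1$, the left side is $0$ and $v+\epsilon\geq1$. If $u\geq2$, the left side is at least $u-v/2-1\geq(u-v)/2$. Now sum over $\Sigma$, and use (\ref{MW}) together with $\deg Q(\xi)=q\deg\xi$.
\end{proof}

Assume that $d\geq1$ and $c_1c_2\neq0$, and take $Q=f^2(z)-\beta$. A root $z$ of $Q$ satisfies
\[Q'(z)=4zf(z),\qquad f(z)^2=-c_1,\qquad z^2(z^2+2b)=-c_2,\]
and $\deg z\leq\rho d/2$. Lemma \ref{braid}, with $\xi=a_{n-2}$ and $\Delta=c_1c_2$, gives
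\begin{equation}\label{A}
s(c_1c_2c_n)>2^{n-2}d-\deg(c_1c_2)\qquad\text{if $n\geq3$ and $2^{n-2}>\rho$.}
\end{equation}
We combine this with the observation, used in \cite{GNT} and \cite{Hindes}, that a common root of $c_n$ and $c_{n-r}$ is a root of $\phi^r(0)$.

\begin{lemma}\label{primitive}
Suppose that $\rho<\infty$ and that $\phi^2(0)$ and all the $c_l$ are non-zero. If $n\geq5$ and
\[2^{n-3}\geq6\rho+(n-3)(\rho-1),\]
then $c_n$ has a simple root which is not a root of $c_1\cdots c_{n-1}$.
\end{lemma}

\begin{proof}
A common root of $c_n$ and $c_{n-1}c_{n-2}$ is a root of $\phi^2(0)$. If the conclusion fails, every simple root of $c_1c_2c_n$ is therefore a root of $c_1\cdots c_{n-3}\,\phi^2(0)$. We have $\deg\phi^2(0)\leq4\rho d$ and
\[\deg c_l\leq\max\{2^{l-1},\rho\}\,d\leq(2^{l-1}+\rho-1)d.\]
So (\ref{A}) gives $2^{n-2}-2\rho-1<2^{n-3}-1+(n-3)(\rho-1)+4\rho$, contrary to the hypothesis.
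\end{proof}

The next lemma is the heart of part 1. Call $S$ a \emph{square set} if $c_S$ is a square in $\C[t]$.

\begin{lemma}\label{squares}
Suppose that $\rho=1$, $c\neq0$ and $\phi^2(0)\neq0$. Then every square set is one of
\[\{1\},\quad\{2\},\quad\{1,2\},\quad\{1,3\},\quad\{1,2,3\},\quad\{1,4\},\quad\{1,3,4\}.\]
If $\{2\}$ is a square set, then $c=2\lambda b+\lambda^2$ for a non-zero constant $\lambda$.
\end{lemma}

\begin{proof}
Put $m:=\deg c$. We have $m\leq d$, $\deg\beta\leq d$, and $\deg c_n=2^{n-1}d$ for $n\geq2$. We repeatedly use the following fact about polynomials $a$ and $r$:
\begin{equation}\label{runge}
\text{if $r\neq0$ and $a^2+r$ is a square, then $\deg r\geq\deg a$.}
\end{equation}
It holds because $r=(y-a)(y+a)$ for some $y$, and one of these factors has degree at least $\deg a$.

Let $S$ be a square set. Lemma \ref{primitive} applies to every $n\geq6$, so $\max S\leq5$.

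\emph{Step 1: counting simple roots.} Note that $\phi(0)=f(\beta)-\beta=\beta^2+c$ is non-zero, of degree at most $2d$. Take $Q=(f(z)-\beta)(f^2(z)-\beta)$. At a root of the first factor, $Q'(z)=2z\phi(0)$ and $z^2=-c_1$. At a root of the second, $Q'(z)=4zf(z)(f(z)-\beta)$ and $(f(z)-\beta)(f(z)+\beta)=-\phi(0)$. So Lemma \ref{braid} applies with $\xi=a_{n-2}$ and $\Delta=c_1c_2\,\phi(0)^2$. Deleting a square factor cannot decrease the number of simple roots, so
\begin{equation}\label{B}
s(c_1c_2c_{n-1}c_n)>(2^{n-1}-7)d\qquad\text{for $n\geq4$.}
\end{equation}
For any $T$, a simple root of $c_T$ must be a root of some $c_i$ with $i$ in the symmetric difference $S\triangle T$. Hence $s(c_T)\leq d\sum_{i\in S\triangle T}2^{i-1}$. Comparing with (\ref{A}) and (\ref{B}) excludes the following sets.
\[
\begin{array}{c|c|l}
T& s(c_T)\text{ exceeds}&\text{sets $S$ excluded}\\ \hline
\{1,2,4\}&d&\{2,4\},\ \{1,2,4\}\\
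\{1,2,3,4\}&d&\{2,3,4\},\ \{1,2,3,4\}\\
\{1,2,5\}&5d&\{5\},\ \{1,5\},\ \{2,5\},\ \{1,2,5\},\ \{2,3,5\},\ \{1,2,3,5\}\\
\{1,2,4,5\}&9d&\text{all $S$ containing $4$ and $5$}
\end{array}
\]
It remains to treat $\{2\}$, $\{3\}$, $\{4\}$, $\{2,3\}$, $\{3,4\}$, $\{3,5\}$ and $\{1,3,5\}$.

\emph{Step 2: the sets $\{n\}$ with $n\geq2$.} If $a_{n-1}^2+c=y^2$, then (\ref{runge}) gives $2^{n-2}d\leq m\leq d$, so $n=2$. One factor of $c=(y-b)(y+b)$ has degree at least $d$, and after changing the sign of $y$ we may assume it is $y+b$. Then $\lambda:=y-b$ is a non-zero constant, and $c=2\lambda b+\lambda^2$.

\emph{Step 3: the sets $\{n-1,n\}$ with $n=3,4$.} Put $a:=a_{n-2}$ and $A:=a_{n-1}$, and suppose that $y^2=(a^2+c)(A^2+c)$. Choose the sign of $y$ so that $y$ and $aA$ have the same leading term. The polynomial $U:=a^2+A^2+2c+2y$ satisfies $U(U-4y)=(A^2-a^2)^2$. So the zeros and poles of $F:=U/(A+a)^2$ lie among the roots of $A^2-a^2$. Moreover,
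\[U-(A+a)^2=2c+\frac{2c\,(a^2+A^2+c)}{y+aA}\]
has degree exactly $m+\deg A-\deg a$. Since $\deg A=2\deg a$, the function $F-1$ has degree $m-3\deg a<0$, and $F'/F$ has degree $m-3\deg a-1$. The poles of $F'/F$ are simple, so $A^2-a^2$ has more than $3\deg a-d$ distinct roots. This means more than $2d$ roots if $n=3$, and more than $5d$ if $n=4$. But in these two cases $A^2-a^2$ equals
\[b^3(b+2)\qquad\text{and}\qquad b^4(b+2)(b^3+2b^2+2b+2)\]
respectively, a contradiction.

In the last two steps we put $a:=a_2=b^2+b$, so that $a_4=a^4+2ba^2+a$.

\emph{Step 4: the set $\{3,5\}$.} Write $c_3=gy_3^2$ and $c_5=gy_5^2$ with $g$ square-free. Since $s(c_1c_2c_5)>5d$, the polynomial $c_5$ has more than $2d$ simple roots. Hence $\deg g>2d$ and $\deg y_3<d$. With a suitable sign for $y_5$, we have in $\C((1/t))$
\[\frac{ay_5}{y_3}=a_4\Big(1+\frac c{a_4^2}\Big)^{1/2}\Big(1+\frac c{a^2}\Big)^{-1/2}
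=a_4\Big(1-\frac{c}{2a^2}+\frac{3c^2}{8a^4}-\frac{5c^3}{16a^6}\Big)+\eta_1,\]
where $\deg\eta_1\leq m-5d$. Substitute $a_4=a^4+2ba^2+a$. The terms $c^2/a^3$, $bc^3/a^4$ and $c^3/a^5$ also have degree at most $m-5d$, so
\[\frac{ay_5}{y_3}=Y-\frac{c}{16a^2}\big(8a-12bc+5c^2+\eta_2\big),\qquad Y:=a_4-\tfrac12c(a^2+2b)+\tfrac38c^2,\]
where $\deg\eta_2\leq-d$. The term subtracted from $Y$ has degree at most $-d$. Thus the polynomial $ay_5-Yy_3$ has negative degree, and so it is zero. It follows that the polynomial $8a-12bc+5c^2=-\eta_2$ is zero as well. Multiplying by $5$, we get
\[(2b+10)^2-100=-(5c-6b)^2,\]
which contradicts (\ref{runge}).

\emph{Step 5: the set $\{1,3,5\}$.} Since $s(c_1c_2c_5)>5d$, the product $c_1c_5$ has more than $3d$ simple roots. Each of them is a root of $c_3$. None is a root of $c_1$, because $c_1=c_3=0$ at a point implies $a=a_4=c_5=0$ there. At each of these points we therefore have $c_3=c_5=0$ and $\beta\neq b$. This gives $a_3=\beta$ and $a_4^2=a^2$, that is, $\beta^2+b=\pm(b^2+b)$. So the polynomial
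\[(\beta+b)(\beta^2+b^2+2b),\]
of degree at most $3d$, has more than $3d$ roots and vanishes identically. Its second factor is non-zero, since $(b+1)^2-1$ is not a square. Hence $\beta=-b$ and $c=2b$. Now $a_4-a=(a_3-b)(a_3+b)=a^2c_3$, so that $c_5=c_3+a_4^2-a^2=c_3W$, where
\[W:=1+a^2(a_4+a)=\big(a^3+ba+\tfrac12\big)^2+\big(ba^2-ba+\tfrac34\big).\]
As $c_1c_3c_5=2bc_3^2W$ and $W$ is prime to $b$, the polynomial $W$ is a square. This contradicts (\ref{runge}), since $5d<6d$.
\end{proof}

We can now prove the three parts of Theorem \ref{main}. Write $G:=G_\infty(\phi)$.

\textbf{Part (1).} Since $\phi$ is irreducible, neither $\gamma$ nor $\phi(0)$ is a root of $\phi$. Thus $c\neq0$ and $\phi^2(0)\neq0$, and Lemma \ref{squares} applies over $\bar k$. All the $c_n$ are non-zero, so the iterates are separable by (\ref{disc}).

Suppose first that $c_2$ is not a square in $\bar k[t]$. Then every square set contains $1$, so $\chi_2,\chi_3,\dots$ are independent on $G$. Also $\chi_1$ is non-zero on $G$, because $\phi$ is irreducible. Hence condition (a) of Lemma \ref{group} holds.

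Suppose next that $c_2$ is a square in $\bar k[t]$. Then $c=2\lambda b+\lambda^2$, and $\lambda\in k^*$ by comparison of leading coefficients. Therefore $c_2=(b+\lambda)^2$, and
\begin{equation}\label{special}
f^2(x)-\beta=(x^2+b+\lambda)^2-2\lambda x^2,\qquad K_2=K\big(\sqrt{2\lambda},\sqrt{-c}\,\big).
\end{equation}
We check condition (b). The character $\chi_2$ vanishes on $G$, and $G$ is transitive on level $2$ because $\phi^2$ is irreducible. Suppose that $\chi_S$, with $S\subseteq\{3,4,\dots\}$, vanishes on the subgroup of $G$ fixing level $2$. Then $c_S$ is a square in $K_2\subseteq\bar k(t,\sqrt c\,)$, so $S$ or $S\cup\{1\}$ is a square set. By Lemma \ref{squares} it is the latter. Then $S\cup\{1,2\}$ is a square set too, which forces $S=\{3\}$. So $c_1c_3$ is a square in $\bar k[t]$. If $\lambda\neq2$, then $c_1$ is prime to $c_3=b^2(b+1)^2+c_1$, so $c_3$ is a square, contrary to Lemma \ref{squares}. If $\lambda=2$, then
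\[c_1c_3=4(b+1)^2(b+2)(b^2-b+2),\]
so $b^2-b+2=(b-\frac12)^2+\frac74$ is a square, contrary to (\ref{runge}). Hence condition (b) holds.

In both cases Lemma \ref{group} shows that $\phi$ is stable, and that $G=\Omega$ or $G=\ker\chi_S$ for some $S$. If $G=\ker\chi_S$, then the only non-maximal level is $\max S$. This is at most $4$, because $S$ is a square set.

\textbf{Part (2).} Stability implies that $\phi^2(0)$ and all the $c_l$ are non-zero. Put $\ell:=\log_2(2\rho)\geq1$ and $n_0:=\log_2\rho+\log_2\ell+7$. Then $2^{n_0-3}=16\rho\ell$ and $n_0+3=\ell+\log_2\ell+9\leq16\ell$. Hence $2^{n-3}\geq(n+3)\rho$ for all $n\geq n_0$. For such $n$, Lemma \ref{primitive} provides a prime of $R$ that divides $c_n$ exactly once and does not divide $c_1\cdots c_{n-1}$. By (\ref{disc}), this prime is unramified in $K_{n-1}$. So $c_n$ is not a square in $K_{n-1}$, and level $n$ is maximal by Stoll's criterion.

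\textbf{Part (3).} Here $b\in k$, the constants $a_n$ are distinct, and $\beta$ is a non-constant polynomial. As in Pink's argument, we compare $K$ with $k(\beta)$. Let $L$ be generated over $k(\beta)$ by the iterated preimages of $\beta$. The elements $a_n-\beta$ are independent modulo squares in $\bar k(\beta)$, so
\[\Gal\big(\bar kL/\bar k(\beta)\big)=\Gal\big(L/k(\beta)\big)=\Omega.\]
Since $G=\Gal(L/L\cap K)$, we obtain, without using stability,
\begin{equation}\label{degree}
|\Omega:G|\leq|K:k(\beta)|=\deg\beta.
\end{equation}
Choose a chain $\Omega=H_0\supset H_1\supset\dots\supset H_r=G$ in which each step has index $2$, and let $F_i$ be the fixed field of $H_i$ in $\bar kL$. Then $F_i\subseteq\bar k\cdot(L\cap K)\subseteq\bar k(t)$. So $F_i$ has genus zero, and the place $\beta=\infty$ is totally ramified in it. By the Riemann--Hurwitz formula, exactly one finite place $\mathfrak p_i$ of $F_i$ ramifies in $F_{i+1}$, for $0\leq i<r$.

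The finite branch points of $\bar kL/F_0$ are the points $\beta=a_l$ with $l\geq1$. The critical point $0$ occurs exactly once in the tree of preimages of $a_l$, namely at level $l$. Hence an inertia group over $a_l$ is generated by an involution which exchanges the two subtrees issuing from one vertex of level $l-1$ and fixes all other vertices. Inertia and decomposition groups coincide, since $\bar k$ is algebraically closed.

Let $1\leq i<r$. Choose a place $\mathfrak P$ of $\bar kL$ over $\mathfrak p_i$, say lying over $a_l$, and let $\tau\in H_i\setminus H_{i+1}$ generate its inertia group. We claim that $H_i$ contains the centralizer of $\tau$ in $\Omega$. Indeed, if $u$ commutes with $\tau$, then $u\mathfrak P$ also has inertia group $\langle\tau\rangle$. So $u\mathfrak P$ lies over a finite place of $F_i$ that ramifies in $F_{i+1}$, and this place must be $\mathfrak p_i$. Thus $u\mathfrak P=v\mathfrak P$ for some $v\in H_i$, and $u\in v\langle\tau\rangle\subseteq H_i$.

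If $l\geq2$, this centralizer contains $1\times\Omega$ or $\Omega\times1$. As $H_i\supseteq G$ is transitive on level $1$, we would get $H_i=\Omega$, which is false. Therefore
\begin{equation}\label{overa1}
\mathfrak p_i\text{ lies over }a_1\qquad\text{for }1\leq i<r.
\end{equation}
Using $\tau$ to identify the two halves of the tree, we may assume that $\tau=\pi$. Then $H_i$ contains $\pi$ and the diagonal of $\Omega\times\Omega$. It follows that
\[H_i=\big\{(u,v)\pi^\epsilon:u^{-1}v\in N\big\},\]
where $N:=\{w:(1,w)\in H_i\}$ is an open normal subgroup of $\Omega$ of index $2^i$.

Suppose that $r\geq3$, and take $i=2$. The group $\Omega/N$ has order $4$, so it is abelian. By (\ref{frattini}), the group $H_2$ contains $\Phi(\Omega)$, and hence is normal in $\Omega$. Since it contains $\tau$, it contains every inertia group over $a_1$. So $F_2/F_0$ is unramified over $a_1$, which contradicts (\ref{overa1}) for $i=1$. Hence $r\leq2$, that is, $|\Omega:G|\leq4$.

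Finally, suppose that $r\geq1$, and let $\mathfrak p_0$ be the place $\beta=a_n$. By (\ref{overa1}), the extension $F_r/F_0$ is unramified over $a_l$ for $l\neq1,n$. For such $l$, the group $G$ contains the inertia groups over $a_l$, so it induces a transposition of two siblings on level $l$. By stability it induces all such transpositions, and level $l$ is maximal. Level $1$ is maximal because $\phi$ is irreducible. Only level $n$ remains, and Theorem \ref{main} is proved.
\end{proof}

When $h(\gamma)\neq h(c)$, the proof gives an exact criterion for stability and determines $G_\infty(\phi)$ from four terms of the critical orbit. For comparison, \cite[Proposition 1]{Hindes} gives a sufficient condition for stability involving eight terms.

\begin{corollary}\label{criterion}
Suppose that $h(\gamma)\neq h(c)$. Then $\phi$ is stable if and only if $-c$ is not a square in $K$ and $\gamma\neq\frac14$. In that case $G_\infty(\phi)$ has index $2$ if one of
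\[-c_1c_2,\qquad-c_1c_3,\qquad-c_1c_2c_3,\qquad-c_1c_4,\qquad-c_1c_3c_4\]
is a square in $K$, and $G_\infty(\phi)=\Aut(T_\infty(\phi))$ otherwise.
\end{corollary}

\begin{proof}
If $-c$ is a square, then $\phi$ is reducible. If $\gamma=\frac14$, then $c=b+\frac14$, and (\ref{special}) with $\lambda=\frac12$ shows that $\phi^2$ is reducible.

Conversely, let $\phi$ be irreducible with $\gamma\neq\frac14$. An identity $c=2\lambda b+\lambda^2$ with $\lambda\neq0$ would give $\gamma=(2\lambda-1)b+\lambda^2$. Then $h(\gamma)\neq h(c)$ would force $\lambda=\frac12$ and $\gamma=\frac14$. So $c_2$ is not a square in $\bar k[t]$, and we are in the first case of the proof of part 1, which used only the irreducibility of $\phi$. The five products come from the list in Lemma \ref{squares}.
\end{proof}

We next show that Theorem \ref{main} is sharp, and that neither of the constants $2$ and $4$ extends to the range $1<\rho<\infty$. The first example below appears in \cite{Hindes} for $k=\Q$. The second is a function field counterpart of Looper's examples with arbitrarily late non-maximal levels \cite{Looper}.

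\begin{proposition}\label{examples}
Each of the following polynomials is stable and post-critically infinite.
\begin{enumerate}
\item For every $k$, the polynomial $\phi=x^2-t^2-1$ has $h(\gamma)\neq h(c)$ and index $2$.
\item Let $k=\Q$ and $n\geq3$, and define $\phi$ by $b=t$ and $c=2a_{n-1}+1$. Then $n=\log_2\rho+2$, and level $n$ is not maximal.
\item For every $k$, the polynomial $\phi=(x-4t^4+8t^2+1)^2+4t^4-8t^2$ is isotrivial and has index $4$.
\item For $k=\Q(\sqrt2)$, the polynomial $\phi=(x-t^2-\frac14)^2+(t+\frac12)^2$ has $\rho=2$ and index at least $8$.
\end{enumerate}
\end{proposition}

\begin{proof}
In each case $b$ is non-constant or equal to $1$, so the critical orbit is infinite.

(1) Here $-c_1=t^2+1$ and $-c_1c_2=t^2(t^2+1)^2$. Apply Corollary \ref{criterion}.

(2) We have $d=1$ and $h(\phi)=2^{n-2}$. At $t=0$, the monic polynomial $f^j(x)-\beta$ specializes to $x^{2^j}+1$, which is irreducible over $\Q$. So $\phi$ is stable. Since $c_n=(a_{n-1}+1)^2$, level $n$ is not maximal.

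(3) Here $f=x^2+1$, and the preimages of $\beta$ are $\pm\alpha$, where $\alpha^2=4t^2(2-t^2)$. This is not a square in $K$, so $G:=G_\infty(\phi)$ is transitive on level $1$. Modulo squares in $K_1$, the discriminant of $f^2(x)\mp\alpha$ is
\[a_2\mp\alpha=2\mp\alpha=\Big(t\mp\frac{\alpha}{2t}\Big)^2.\]
Hence $G\cap(\Omega\times\Omega)\subseteq\ker\chi_2\times\ker\chi_2$, and $|\Omega:G|\geq4$. By (\ref{degree}), the index is exactly $4$, and the inclusion is an equality. As $\ker\chi_2$ is transitive on every level, so is $G$.

(4) Here $b=t$, and the preimages of $\beta$ are $\pm\alpha$, where $\alpha=i(t+\frac12)$ and $i^2=-1$. Thus $K_1=k(i)(t)$. The linear polynomials $\pm\alpha-t$ have distinct roots, so $|K_2:K|=8$ and $K_2$ has constant field $k(i)$. Moreover, $b\mp\alpha=2\lambda b+\lambda^2$ with $2\lambda=1\mp i$. Applying (\ref{special}) over $K_1$ to the base points $\pm\alpha$, we get
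\[K_3=K_2\big(\sqrt{1+i},\sqrt{1-i}\,\big).\]
Now $(1+i)(1-i)=2$ is a square in $k$. On the other hand, $1+i$ is not a square in the cyclotomic field $k(i)$, since $\Q(\sqrt{1+i})$ is not Galois over $\Q$. So $|K_3:K_2|=2$ instead of $16$, and the index is at least $8$. The non-trivial element of $\Gal(K_3/K_2)$ exchanges a pair of siblings, so $\phi^3$ is irreducible. For $n\geq4$, the polynomial $c_n$ is not a square, by (\ref{runge}). If $\phi^{n-1}$ is irreducible, then $c_n$ is the norm of $z-b$ for a root $z$ of $f^{n-1}-\beta$. Hence $z-b$ is not a square in $K(z)$, and $\phi^n$ is irreducible. Stability follows by induction.
\end{proof}

We leave two questions unanswered. The first is the optimal index bound in the range $1<\rho<\infty$. There our method gives only a bound that depends on $\rho$, and Proposition \ref{examples} shows that a constant valid for all $k$ would have to be at least $8$.

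The second concerns the levels in part 1. Level $3$ can fail to be maximal when $\rho=1$: if $b=-3t^2-\frac43$ and $c=\frac4{27}b$, then $c_1$ and $c_2$ are not squares in $\bar k[t]$, while $-c_1c_3=\big(\frac23tb(b+\frac13)\big)^2$. So the threshold $n\geq5$ is within one of the truth. Lowering it to $n\geq4$ amounts to removing $\{1,4\}$ and $\{1,3,4\}$ from the list in Lemma \ref{squares}, which we have not been able to do.

\end{document}
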